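\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmA}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\nfat}{\mathbf{n}}
\newcommand{\qfat}{\mathbf{q}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\zbar}{\underline{z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diag}{\operatorname{diag}}
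\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Gl}{\operatorname{GL}}
\newcommand{\Sl}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Rep}{\operatorname{Rep}}

\title[Obstructions to hyperk\"ahler metrics on MQV]{Obstructions to Hyperk\"ahler Metrics\\ on Multiplicative Quiver Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Multiplicative quiver varieties of star-shaped quivers carry complete hyperk\"ahler metrics.
We show that this fails for other quivers, answering a question that goes back to Boalch.
In complex dimension two, a complete hyperk\"ahler metric exists precisely in the types $\widetilde D_4,\widetilde E_6,\widetilde E_7,\widetilde E_8$.
In arbitrary dimension, a cycle in the quiver excludes every complete hyperk\"ahler metric for which regular functions grow at most exponentially, as they do for Hitchin's metric.
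This holds for each symplectic form in Fairon's pencil, and it applies to the spin Ruijsenaars-Schneider phase space.
The main tool is a Liouville theorem for quaternionic plurisubharmonic functions, which forces logarithmic tensors to be parallel.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Geometric perspective}

Let $Q$ be a quiver with vertex set $I$ and double $\overline Q$, and let $\nfat\in\Z_{\geq0}^I$ be an indivisible dimension vector.
On the representations $X=(X_a)_{a\in\overline Q}$ for which all the matrices $P_a:=\Id+X_aX_{a^\ast}$ are invertible, Crawley-Boevey and Shaw \cite{CBS} considered the map
\[
\Phi(X):=\prod_{a\in\overline Q}P_a^{\epsilon(a)}\in\Gl_{\nfat}.
\]
For $\qfat\in(\CC^\times)^I$, the quotient $\Mcal_{\qfat}:=\Phi^{-1}(\qfat)/\!/\Gl_{\nfat}$ is a \emph{multiplicative quiver variety}.
When $\qfat$ is generic it is smooth and affine, with a symplectic form $\omega$ due to Van den Bergh and Yamakawa \cite{VdB1,VdB2,Ya}.
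Each arrow $a$ gives an action $\Acal_a$ of $\CC^\times$ rescaling $X_a$ and $X_{a^\ast}$ inversely.
Fairon \cite{Fa} used these actions to place the Poisson structure in a pencil, whose symplectic forms are, up to scale,
\begin{equation}\label{Eq:Pencil}
\Omega_{\zbar}:=\omega+\sum_{a<b}z_{ab}\,\dd\log f_a\wedge\dd\log f_b,\qquad f_a:=\det P_a .
\end{equation}

Additive quiver varieties are hyperk\"ahler quotients \cite{Nak}.
The multiplicative ones are complete hyperk\"ahler manifolds when $Q$ is star-shaped, by nonabelian Hodge theory \cite{BB,Bo15}.
Boalch \cite[\S1]{Bo15} obtained more examples by changing the definition through a colouring of the quiver, and left open whether the original varieties are hyperk\"ahler beyond the star-shaped case.
The problem is recorded again in \cite[\S1]{Fa}.
We show that, for complete metrics, the answer is negative.

By the reflection isomorphisms \cite{CBS,Ya}, a generic variety $\Mcal_{\qfat}$ of positive dimension is isomorphic to one for which $\nfat$ lies in the fundamental region.
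In complex dimension two, this leaves the extended Dynkin quivers with their minimal imaginary root $\delta$.
There the answer is complete, and it does not even refer to the complex structure.

\begin{thmA}\label{Thm:Surf}
Let $Q$ be extended Dynkin, $\nfat=\delta$, and $\qfat$ generic.
The smooth four-manifold underlying $\Mcal_{\qfat}$ admits a complete hyperk\"ahler metric if and only if $Q$ has type $\widetilde D_4$, $\widetilde E_6$, $\widetilde E_7$ or $\widetilde E_8$.
\end{thmA}

It follows that, among connected quivers without loops or multiple edges, the star-shaped ones are the only ones whose generic varieties are all complete hyperk\"ahler (Corollary \ref{Cor:Star}).
The analytic input for Theorem \ref{Thm:Surf} is a recent theorem of Ozuch \cite{Oz} together with the classification of gravitational instantons \cite{SZ}; our part is a topological computation.

No such classification exists in higher dimension, and a different method is needed.
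Write $r$ for the distance to a base point and $B_R=\{r<R\}$.
We say that a complete metric on an affine variety has \emph{exponential type} if every regular function $f$ satisfies $|f|\leq e^{C(1+r)}$ for some $C=C(f)$.
The flat metric on $(\CC^\times)^{2m}$ and Hitchin's metric on character varieties of closed surfaces have this property (Remark \ref{Rem:Unique}).
The next statement is our main result.

\begin{thmA}\label{Thm:Cycle}
Let $Q$ be any quiver, and let $\nfat$ be an indivisible vector in the fundamental region whose support contains an unoriented cycle (possibly a loop).
Fix an arrow $a$ of this cycle, let $\qfat$ be generic, and put $2m=\dim_\CC\Mcal_{\qfat}$.
Then, for every $\zbar$, there is no complete hyperk\"ahler metric on $(\Mcal_{\qfat},\Omega_{\zbar})$ with any one of the following properties:
\begin{enumerate}
\item[(i)] it has exponential type;
\item[(ii)] it has holonomy $\Sp(m)$, $\vol B_R=O(R^{2m})$, and $\log|f_a|=O(r\log^Nr)$ for some $N$;
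\item[(iii)] it has holonomy $\Sp(m)$, $\vol B_R=O(R^{2m})$, and it is invariant under the unit circle of $\Acal_a$.
\end{enumerate}
\end{thmA}

No symmetry is assumed in (i) and (ii), and no curvature bound is assumed anywhere.
Case (ii) leaves room for logarithmic corrections to the growth.
We stress what is not proved: for $m\geq2$ we do not exclude metrics of arbitrary growth, and we do not treat trees with several branch vertices.

\subsection*{Analytic perspective}

On a hyperk\"ahler manifold, a function is called \emph{$\HH$-plurisubharmonic} if its Hessian has nonnegative trace on every quaternionic line \cite{Al,AV}.
Theorem \ref{Thm:Cycle} comes from the following Liouville property.

\begin{thmA}\label{Thm:Liou}
Let $M$ be a connected complete hyperk\"ahler manifold of real dimension $4m$ with $\vol B_R=O(R^{2m})$.
Assume that the holonomy is $\Sp(m)$, or that $M$ carries a smooth strictly plurisubharmonic function $\varphi$ with $0\leq\varphi\leq C(1+r)$.
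Then every smooth $\HH$-plurisubharmonic function $u$ with $0\leq u\leq C\log\log(r^2+e^e)$ is constant.
\end{thmA}

For $m=1$ and $u$ bounded, this is the parabolicity theorem of Cheng and Yau \cite{CY}.
For $m\geq2$, the volume bound does not prevent the existence of bounded subharmonic functions, and the quaternionic structure is essential.
The proof adapts two known ideas: the smoothing and splitting argument of Ni and Tam \cite{NT} for nonnegative bisectional curvature, and the inequalities of Chern, Levine and Nirenberg \cite{CLN}, whose quaternionic version is due to Alesker \cite{Al}.
They apply with no curvature hypothesis because the curvature of a hyperk\"ahler manifold vanishes when averaged over a quaternionic line.

We deduce a Bochner principle (Theorem \ref{Thm:Boch}): if a logarithmic symplectic form on an affine variety comes from a complete hyperk\"ahler metric of exponential type, then all logarithmic tensors are parallel.
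Thus the forms $\dd\log f_a$, which make the symplectic structure non-unique in \eqref{Eq:Pencil}, are also what obstructs the metric.

\subsection*{Mathematical physics perspective}

The simplest variety covered by our results is $\{1+xy\neq0\}\subset\CC^2$.
Its underlying manifold carries the Ooguri-Vafa metric \cite{OV}, which is incomplete; higher-dimensional analogues are discussed in \cite{DS}.
These examples suggest a negative answer, but they only concern one ansatz with torus symmetry.
Our method also applies to the phase space of the trigonometric spin Ruijsenaars-Schneider (RS) system \cite{CF}, with the pencil that links its two known Poisson structures in \cite{Fa}; see Corollary \ref{Cor:RS}.

\medskip

\noindent\textbf{Layout.}
Section \ref{S:Rem} fixes the notation and lists the estimates that we use.
Theorem \ref{Thm:Liou} is proved in Section \ref{S:Liou}.
In Section \ref{S:Cycle} we show that the pencil is logarithmic, establish the Bochner principle, and prove Theorem \ref{Thm:Cycle}.
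Section \ref{S:Surf}, which is independent of the previous two, contains the proof of Theorem \ref{Thm:Surf}.

\section{Multiplicative quiver varieties and hyperk\"ahler metrics}\label{S:Rem}

\subsection{Notation}

We follow the conventions of \cite{Fa}.
The set $\overline Q$ is totally ordered, and $\epsilon(a)=1=-\epsilon(a^\ast)$ for $a\in Q$.
The space of representations of $\overline Q$ of dimension $\nfat$ is denoted $\Rep$.
The vector $\nfat$ is in the \emph{fundamental region} if its support is connected and, at each vertex $s$, $2n_s$ is at most the sum of the $n_{h(a)}$ over the arrows $a\in\overline Q$ with tail $s$.

As $\nfat$ is indivisible, the torus $\{\qfat\mid\prod_sq_s^{n_s}=1\}$ is connected.
\emph{Generic} means belonging to a suitable dense Zariski open subset of it.
For such $\qfat$, all points of $\Phi^{-1}(\qfat)$ are simple representations, and $\Phi$ is a submersion onto $\{\det=1\}$ at these points \cite{CBS,Ya}.
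If $\Mcal_{\qfat}$ is disconnected, conditions on a metric are understood on each component.

\subsection{The symplectic pencil}

For invertible matrices of functions, put
\[
(g|h):=\tr(g^{-1}\dd g\wedge\dd h\,h^{-1}).
\]
With $\Phi_a:=\prod_{b<a}P_b^{\epsilon(b)}$, the form $\omega$ is induced by
\begin{equation}\label{Eq:omega}
\omega=-\frac12\sum_{a\in\overline Q}\epsilon(a)\tr(P_a^{-1}\dd X_a\wedge\dd X_{a^\ast})-\frac12\sum_{a\in\overline Q}(\Phi_a|P_a^{\epsilon(a)}),
\end{equation}
and all the forms \eqref{Eq:Pencil} are symplectic \cite[\S3.2]{Fa}.
We also allow the variant of \cite[\S3.3.1]{Fa} where, for some loops $b$, the blocks of $P_b$ and $P_{b^\ast}$ are replaced by $X_bX_{b^\ast}$ and $X_{b^\ast}X_b$.

For $a\in Q$, let $\xi_a$ generate the action $\Acal_a:(X_a,X_{a^\ast})\mapsto(tX_a,t^{-1}X_{a^\ast})$.
All the $P_b$ are invariant under it, so only the first sum in \eqref{Eq:omega} contributes to the contraction with $\xi_a$, and
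\begin{equation}\label{Eq:Ham}
\iota_{\xi_a}\Omega_{\zbar}=-\dd\log f_a .
\end{equation}

\subsection{Hyperk\"ahler manifolds}

We write $J_1,J_2,J_3$ for the complex structures, $\omega_1,\omega_2,\omega_3$ for the K\"ahler forms, and $J_0=\Id$.
Complex-analytic notions refer to $J_1$.
A hyperk\"ahler metric \emph{on} $(M,\Omega)$ is one for which $J_1$ is the given complex structure and $\Omega=\omega_2+i\omega_3$.
Its volume form is then a constant multiple of $\Omega^m\wedge\overline\Omega{}^m$.

Hyperk\"ahler metrics are Ricci-flat.
On a complete one with base point $o$, balls have polynomial volume growth, $\Delta r^2\leq8m$ weakly, and the following estimates hold \cite{CY,Li,SC,CC}.
Here $\langle v\rangle_R$ is the average of $v$ over $B_R$, and $C$ depends only on $m$.
\begin{enumerate}
\item[(E1)] If $h$ is harmonic, then $\sup_{B_R}|\nabla h|\leq CR^{-1}(\sup_{B_{2R}}h-h(o))$.
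\item[(E2)] If $v\geq0$ is subharmonic, then $\sup_{B_R}v\leq C\langle v\rangle_{2R}$.
\item[(E3)] If $v\geq0$ is superharmonic on $B_{4R}$, then $\langle v\rangle_{2R}\leq C\inf_{B_R}v$.
\item[(E4)] There is a smooth $\chi:M\to[0,1]$, equal to $1$ on $B_R$ and supported in $B_{2R}$, with $|\Delta\chi|\leq CR^{-2}$.
\end{enumerate}
Below, the letters $C,c$ denote positive constants that may change from line to line.

\section{The Liouville theorem}\label{S:Liou}

In this section, $M$ is a connected complete hyperk\"ahler manifold of real dimension $4m$.

\subsection{The quaternionic Hessian}

For a smooth real function $u$, define the symmetric form $H_u$ by
\[
H_u(v,v):=\sum_{\alpha=0}^3\nabla^2u(J_\alpha v,J_\alpha v).
\]
It is invariant under each $J_\alpha$.
So each tangent space is an orthogonal sum of $m$ quaternionic lines on which $H_u$ is scalar, with eigenvalues $\lambda_1,\dots,\lambda_m$.
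The trace of $\nabla^2u$ on the $i$-th line is $\lambda_i$, hence $\sum_i\lambda_i=\Delta u$.
The function $u$ is $\HH$-plurisubharmonic when $H_u\geq0$.

The curvature operators commute with the $J_\alpha$.
By pair symmetry, $\mathrm R(J_\alpha v,J_\alpha w)=\mathrm R(v,w)$, and therefore
\begin{equation}\label{Eq:R1}
\mathrm R(J_2v,J_1J_2v)=-\mathrm R(v,J_1v).
\end{equation}
Apply the K\"ahler identity $\mathrm R(e,v,v,e)+\mathrm R(e,J_1v,J_1v,e)=\mathrm R(e,J_1e,J_1v,v)$ to $v$ and to $J_2v$.
Adding the results, \eqref{Eq:R1} gives
\begin{equation}\label{Eq:R2}
\sum_{\alpha=0}^3\mathrm R(e,J_\alpha v,J_\alpha v,e)=0\qquad\text{for all }e,v .
\end{equation}

\begin{lemma}\label{Lem:Hess}
The following hold.
\begin{enumerate}
\item For any smooth $u$, we have $H_{\Delta u}=\Delta H_u$, where $\Delta=\tr\nabla^2$ on tensors.
\item If $s$ is a holomorphic tensor field and $\kappa>0$, then $\log(\kappa+|s|^2)$ is $\HH$-plurisubharmonic.
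\item If $\xi$ is a Killing field preserving each $J_\alpha$, then $|\xi|^2/(1+|\xi|^2)$ is $\HH$-plurisubharmonic.
\end{enumerate}
\end{lemma}

\begin{proof}
On a Ricci-flat manifold, $(\nabla^2\Delta u-\Delta\nabla^2u)(v,v)$ is a linear combination of the terms $\mathrm R(e,v,v,e)$, where $e$ runs through an eigenbasis of $\nabla^2u$ and the coefficients do not depend on $v$.
So (1) follows from \eqref{Eq:R2}.

For (2), normalize $\dd\dd^c=2i\partial\bar\partial$, so that
\[
H_u(v,v)=\dd\dd^cu(v,J_1v)+\dd\dd^cu(J_2v,J_1J_2v).
\]
For $u=\log(\kappa+|s|^2)$, the form $\dd\dd^cu$ is the sum of a nonnegative $(1,1)$-form and a multiple of the $2$-form $\langle i\mathrm Rs,s\rangle$.
The latter does not contribute to $H_u$ by \eqref{Eq:R1}.

For (3), put $t=|\xi|^2$.
We have $\nabla^2t(v,v)=2|\nabla_v\xi|^2-2\mathrm R(\xi,v,v,\xi)$, and $\nabla\xi$ commutes with the $J_\alpha$.
Using \eqref{Eq:R2} we get
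\[
H_t(v,v)=8|\nabla_v\xi|^2,\qquad\sum_\alpha\dd t(J_\alpha v)^2=4\sum_\alpha\langle J_\alpha\nabla_v\xi,\xi\rangle^2\leq4t|\nabla_v\xi|^2 .
\]
The chain rule now yields $H_{t/(1+t)}(v,v)\geq8(1+t)^{-3}|\nabla_v\xi|^2$.
\end{proof}

\subsection{Smoothing}

Put $\ell:=\log\log(r^2+e^e)$.
The next lemma is an elliptic counterpart of the heat flow argument of \cite{NT}, which itself uses Hamilton's strong maximum principle \cite{Ha}.

\begin{lemma}\label{Lem:Smooth}
Let $u$ be smooth and $\HH$-plurisubharmonic, with $0\leq u\leq C\ell$.
There is a smooth $\HH$-plurisubharmonic function $w$ such that $w-\Delta w=u$, $0\leq w\leq C'\ell$, and $\ker H_w$ is a parallel subbundle of $TM$.
\end{lemma}

\begin{proof}
The function $\ell$ is a concave increasing function of $r^2$ with derivative at most $1$, so $\Delta\ell\leq8m$ weakly.
Thus $C(\ell+8m)$ is a supersolution of $w-\Delta w=u$, while $0$ is a subsolution.
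Solving Dirichlet problems on an exhaustion gives a smooth solution $w$ between them.
Both $w$ and $\Delta w=w-u$ grow polynomially.
Integration by parts against Lipschitz cutoffs, followed by Bochner's formula, shows that $\int_{B_R}|\nabla w|^2$ and then $\int_{B_R}|\nabla^2w|^2$ grow polynomially in $R$.

Write $H=H_w$.
By Lemma \ref{Lem:Hess}(1),
\begin{equation}\label{Eq:Hw}
\Delta H=H-H_u\leq H .
\end{equation}
For $1\leq p\leq4m$, let $\Lambda_p$ be the sum of the $p$ smallest eigenvalues of $H$, counted with real multiplicities.
This function is locally Lipschitz.
At a given point, choose corresponding orthonormal eigenvectors $e_1,\dots,e_p$, and extend them by radial parallel transport.
Then $\sum H(e_i,e_i)$ touches $\Lambda_p$ from above.
By \eqref{Eq:Hw}, we get $\Delta\Lambda_p\leq\Lambda_p$ in the barrier sense, hence weakly.

In particular $\lambda:=\max(0,-\Lambda_1)$ satisfies $\Delta\lambda\geq\lambda$.
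Testing against $\chi^2\lambda$ gives $\int\chi^2\lambda^2\leq\int|\nabla\chi|^2\lambda^2$ for any compactly supported Lipschitz $\chi$.
Taking $\chi=\max(0,e^{-r/2}-e^{-R/2})$ and letting $R\to\infty$, we find $\int e^{-r}\lambda^2\leq\frac14\int e^{-r}\lambda^2<\infty$.
So $\lambda=0$, that is, $H\geq0$.

By the strong maximum principle, each $\Lambda_p$ is now positive everywhere or identically zero.
Hence $K:=\ker H$ has constant rank.
For a local section $v$ of $K$, we have $(\nabla_iH)(v,\cdot)=-H(\nabla_iv,\cdot)$, and \eqref{Eq:Hw} gives
\[
0=\Delta\big(H(v,v)\big)=-H_u(v,v)-2\sum_iH(\nabla_iv,\nabla_iv).
\]
Both terms are nonpositive, so all $\nabla_iv$ lie in $K$.
\end{proof}

\subsection{Integral inequalities}

Let $\sigma_j$ be the $j$-th elementary symmetric function of the eigenvalues $\lambda_1,\dots,\lambda_m$ of $H_w$, with $\sigma_0=1$.
The point of the following form of the inequalities of \cite{CLN,Al} is that only first derivatives of the cutoff appear.

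\begin{lemma}\label{Lem:CLN}
Let $\chi$ be Lipschitz with compact support, and let $S>0$.
\begin{enumerate}
\item If $w$ is smooth and $\HH$-plurisubharmonic, with $0\leq w\leq S$ on $\operatorname{supp}\chi$, then
\[
\int\chi^2\sigma_j\leq4S\int|\nabla\chi|^2\sigma_{j-1},\qquad1\leq j\leq m .
\]
\item If $\varphi$ is smooth and plurisubharmonic, with $0\leq\varphi\leq S$ on $\operatorname{supp}\chi$, and $\Theta$ is a smooth closed positive $(2m-1,2m-1)$-form, then
\[
\int\chi^2\,\dd\dd^c\varphi\wedge\Theta\leq4S\int|\nabla\chi|^2\,\omega_1\wedge\Theta .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be the symmetric form equal to $\partial\sigma_j/\partial\lambda_i$ times the metric on the $i$-th eigenline of $H_w$.
As $\lambda_i\geq0$, we have $0\leq T\leq\sigma_{j-1}$.
Set $\partial_J=J_2^{-1}\bar\partial J_2$ and $\Omega=\omega_2+i\omega_3$.
Up to a universal constant, $\partial\partial_Jw$ is the $(2,0)$-form corresponding to $H_w$ \cite{AV}: in an adapted unitary coframe,
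\[
\Omega=\sum_ie_{2i-1}\wedge e_{2i},\qquad\partial\partial_Jw=\mathrm{const}\cdot\sum_i\lambda_i\,e_{2i-1}\wedge e_{2i}.
\]
For $g$ Lipschitz with compact support, apply Stokes' theorem to the $(2m-1,2m)$-form
\[
g\,\partial_Jw\wedge(\partial\partial_Jw)^{j-1}\wedge\Omega^{m-j}\wedge\overline\Omega{}^m .
\]
The real part of the result reads $j\int g\,\sigma_j=-\int T(\nabla g,\nabla w)$.
Take $g=\chi^2W$ with $W=w+S$.
Then
\[
j\int\chi^2W\sigma_j=-\int\chi^2T(\nabla w,\nabla w)-2\int\chi W\,T(\nabla\chi,\nabla w)\leq\int W^2T(\nabla\chi,\nabla\chi).
\]
Since $S\leq W\leq2S$ on the support of $\chi$, part (1) follows.
Part (2) is the same computation with the nonnegative symmetric pairing $(g,h)\mapsto\dd g\wedge\dd^ch\wedge\Theta$ in place of $T$, using $\dd\chi\wedge\dd^c\chi\leq|\nabla\chi|^2\omega_1$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:Liou}}

Let $w$ be given by Lemma \ref{Lem:Smooth}, and let $4k$ be the rank of $K=\ker H_w$.
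The leaves of $K$ are complete, totally geodesic and Ricci-flat.
On each of them $w$ is harmonic of sublinear growth, hence constant by (E1).
If $k=m$, then $w$ and $u=w-\Delta w$ are constant.
So assume that $j:=m-k\geq1$.
Then $\sigma_j>0$ everywhere, and we shall derive incompatible bounds for its integral.

\emph{Lower bound.}
We claim that
\begin{equation}\label{Eq:Low}
\int_{B_\rho}\sigma_j\geq c\,\rho^{2k}\qquad\text{for }\rho\geq2 .
\end{equation}
This is clear if $k=0$, which is the case when the holonomy is $\Sp(m)$.
Otherwise we use $\varphi$.
Let $\nu$ be the volume form of $K^\perp$, viewed as a parallel positive $(2j,2j)$-form on $M$.
Locally $M$ is a Riemannian product along $K\oplus K^\perp$, and $w$ depends on the second factor only.
The same is then true of $\sigma_j$, so $\Theta_0:=\sigma_j\nu$ is closed.
Apply Lemma \ref{Lem:CLN}(2) $2k$ times, with $S=C\rho$ and with nested cutoffs between $B_{\rho/2}$ and $B_\rho$ of gradient at most $C/\rho$.
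This gives
\[
0<\int_{B_1}(\dd\dd^c\varphi)^{2k}\wedge\Theta_0\leq C\rho^{-2k}\int_{B_\rho}\omega_1^{2k}\wedge\Theta_0=C'\rho^{-2k}\int_{B_\rho}\sigma_j ,
\]
as claimed.

\emph{Upper bound.}
Put $S(\rho):=1+\sup_{B_\rho}w$.
The function $v=\sup_{B_{4\rho}}w-w$ is nonnegative and superharmonic on $B_{4\rho}$.
Integrating $\Delta w=-\Delta v$ against the cutoff (E4), and using volume doubling and (E3), we obtain (cf.\ \cite{NST})
\[
\rho^2\langle\Delta w\rangle_\rho\leq C\langle v\rangle_{2\rho}\leq C\big(S(4\rho)-S(\rho)\big).
\]
Sum this over $\rho=4^i$, $N\leq i<2N$.
As $S(4^{2N})\leq C\log N$, one of these radii satisfies
\[
\int_{B_\rho}\sigma_1\leq C\,\frac{\log N}{N}\,\rho^{2m-2},
\]
where we used the volume hypothesis.
Now apply Lemma \ref{Lem:CLN}(1) $j-1$ times, with $S=C\log N$ and nested cutoffs as before:
\[
\int_{B_{\rho/2}}\sigma_j\leq C\,\frac{(\log N)^j}{N}\,\rho^{2m-2j}=C\,\frac{(\log N)^j}{N}\,\rho^{2k}.
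\]
For large $N$, this contradicts \eqref{Eq:Low}. \qed

\begin{remark}
The volume bound alone is not sufficient.
The product of a K3 surface with $\HH$ has $m=2$ and $\vol B_R=O(R^4)$, and it carries the function $|x|^2/(1+|x|^2)$ of $x\in\HH$, which is $\HH$-plurisubharmonic by Lemma \ref{Lem:Hess}(3).
\end{remark}

\section{Quivers with a cycle}\label{S:Cycle}

\subsection{The pencil is logarithmic}

Let $M$ be a smooth variety, and let $\overline M$ be a smooth compactification whose boundary $D$ has simple normal crossings.
A regular covariant tensor on $M$ is \emph{logarithmic} if it extends to a section of a tensor power of $\Omega^1_{\overline M}(\log D)$.
This does not depend on $\overline M$.
It can be tested at the generic points of $D$, and after pulling back along a generically finite dominant map.

For a function field $F$ over $\CC$, let $\mathcal L\subset\Omega^2_F$ be the $\CC$-span of the forms $\dd\log f\wedge\dd\log g$, $f,g\in F^\times$.
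Such forms have logarithmic poles along every divisor.
The cocycle $(g|h)$ was used by Mellit \cite{Me} to study logarithmic forms on character varieties.
We combine it with the structure of $K_2(F)$.
Put $\Gl(F)=\bigcup_N\Gl_N(F)$.

\begin{lemma}\label{Lem:c}
There is a map $c:\Gl(F)\to\Omega^2_F/\mathcal L$ which vanishes on constant matrices and on upper or lower triangular matrices, and which satisfies $c(gh)=c(g)+c(h)+(g|h)$.
\end{lemma}

\begin{proof}
We have $(g|h)+(gh|k)=(g|hk)+(h|k)$.
So the rule $(g,\alpha)(h,\beta)=(gh,\alpha+\beta+(g|h))$ defines a central extension $\widetilde G$ of $\Gl(F)$ by $\Omega^2_F/\mathcal L$, and we must split it.
If $g,h$ are triangular for the same ordering of the basis, then $(g|h)=\sum_i\dd\log g_{ii}\wedge\dd\log h_{ii}\in\mathcal L$.
Hence $g\mapsto(g,0)$ is a homomorphism on each such triangular group.

Every Steinberg relation takes place in one of these groups.
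So lifting each elementary matrix $x$ to $(x,0)$ defines a homomorphism $\mathrm{St}(F)\to\widetilde G$.
The kernel $K_2(F)$ of $\mathrm{St}(F)\to\Sl(F)$ is generated by commutators of lifts of diagonal matrices \cite[\S\S8--9]{Mi}, and such lifts commute in $\widetilde G$.
We get a splitting $g\mapsto(g,c(g))$ over $\Sl(F)$.
It is equivariant under conjugation by $(d,0)$ for $d$ diagonal, as one sees on elementary matrices.
It therefore extends to $\Gl(F)=\Sl(F)\rtimes F^\times$ with $c(\diag(t,1,\dots))=0$.

Finally, $(-|-)$ vanishes on matrices with entries in $\CC(t)$, and $\diag(t,t^{-1})$ is a product of elementary matrices with such entries.
Thus $c$ vanishes on diagonal matrices, hence on triangular ones.
The same argument applies to constant matrices.
\end{proof}

It follows that $c$ is invariant under constant conjugation and additive on block sums.
Also $c(g^{-1})=-c(g)$, because $(g|g^{-1})=0$.

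\begin{proposition}\label{Prop:Log}
The forms $\Omega_{\zbar}$ are logarithmic on any smooth $\Mcal_{\qfat}$ consisting of simple representations.
\end{proposition}

\begin{proof}
Choose an irreducible subvariety of $\Phi^{-1}(\qfat)$ that is generically finite and dominant over a given component, and let $F$ be its function field.
By \eqref{Eq:Pencil}, it suffices to prove that $\omega\in\mathcal L$.
For $a\in Q$, let $X,Y$ be the nonzero blocks of $X_a,X_{a^\ast}$, and put $P=1+XY$, $P'=1+YX$.
We claim that, modulo $\mathcal L$,
\begin{equation}\label{Eq:Edge}
c(P)-c(P')=\tr(P^{-1}\dd X\wedge\dd Y)-\tr(P'^{-1}\dd Y\wedge\dd X).
\end{equation}
With $A=P^{-1}X$ and $B=YP^{-1}$, we have the factorization (familiar from Stokes data, cf.\ \cite{Bo15})
\[
\begin{pmatrix}1&0\\Y&1\end{pmatrix}\begin{pmatrix}1&X\\0&1\end{pmatrix}
=\begin{pmatrix}1&A\\0&1\end{pmatrix}\begin{pmatrix}P^{-1}&0\\0&P'\end{pmatrix}\begin{pmatrix}1&0\\B&1\end{pmatrix}.
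\]
Applying $c$ gives $\tr(\dd Y\wedge\dd X)=c(P')-c(P)+\tr(P\,\dd A\,P'\wedge\dd B)$.
One computes
\[
P\,\dd A\,P'=\dd X-X\,\dd Y\,X,\qquad\dd B=P'^{-1}(\dd Y-Y\,\dd X\,Y)P^{-1}.
\]
In the expansion of the last trace, the two terms containing $\dd X$ twice or $\dd Y$ twice have the form $\tr(\beta\wedge\beta)$ and vanish.
Using $XP'^{-1}Y=1-P^{-1}$ and $YP^{-1}X=1-P'^{-1}$, the other two terms add up to
\[
\tr(\dd Y\wedge\dd X)+\tr(P^{-1}\dd X\wedge\dd Y)-\tr(P'^{-1}\dd Y\wedge\dd X).
\]
This proves \eqref{Eq:Edge}.
For a loop with $P=XY$ and $P'=YX$, both sides of \eqref{Eq:Edge} are equal to $(X|Y)-(Y|X)$.
Inserting \eqref{Eq:Edge} in \eqref{Eq:omega}, we get modulo $\mathcal L$
\[
-2\omega=\sum_{a\in\overline Q}c(P_a^{\epsilon(a)})+\sum_{a\in\overline Q}(\Phi_a|P_a^{\epsilon(a)})=c(\Phi)=c(\qfat)=0.\qedhere
\]
\end{proof}

\subsection{A Bochner principle}

\begin{theorem}\label{Thm:Boch}
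Let $M$ be a smooth connected affine variety of dimension $2m$ with a logarithmic symplectic form $\Omega$.
For any complete hyperk\"ahler metric of exponential type on $(M,\Omega)$, we have $\vol B_R=O(R^{2m})$, and every logarithmic tensor is parallel.
\end{theorem}

\begin{proof}
Fix a closed embedding $y:M\to\CC^N$, and put $\varphi=\log(1+\|y\|^2)$.
This function is strictly plurisubharmonic, and $\varphi\leq C(1+r)$ by assumption.
Choose $\overline M$ so that $y$ extends to a morphism $\overline M\to\PP^N$.
As $y$ is proper, the preimage of the hyperplane at infinity has support $D$.
In a chart where $D=\{z_1\cdots z_l=0\}$, we thus have $\varphi\geq-\log|z_1\cdots z_l|^2-C$, while $\Omega^m$ has at most simple poles along $D$.
So $\vol\{\varphi\leq t\}=O(t^{2m})$, and the volume bound follows.

Next, we show that every nonzero regular function $g$ satisfies
\begin{equation}\label{Eq:dlog}
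\big\langle|\dd\log g|^{2/3}\big\rangle_R\leq C\qquad\text{for large }R .
\end{equation}
For $0<\kappa\leq1$, set $v=C_0R-\frac12\log(\kappa+|g|^2)$, with $C_0$ so large that $v\geq R$ on $B_{4R}$.
This function is superharmonic.
Evaluating it at a fixed point of $M$ where $g\neq0$ and using (E3), we get $\langle v\rangle_{R}\leq CR$, uniformly in $\kappa$.
Testing $\Delta v\leq0$ against $\chi^2/v$ gives $\int\chi^2|\nabla v|^2/v^2\leq4\int|\nabla\chi|^2$, so $\langle|\nabla v|^2/v^2\rangle_R\leq CR^{-2}$.
By H\"older's inequality,
\[
\langle|\nabla v|^{2/3}\rangle_R\leq\langle|\nabla v|^2/v^2\rangle_R^{1/3}\,\langle v\rangle_R^{2/3}\leq C .
\]
Letting $\kappa\to0$ proves \eqref{Eq:dlog}.

Let $s$ be a logarithmic tensor of degree $p\geq1$.
The bundle $\Omega^1_{\overline M}(\log D)$ has local frames made of forms $\dd\log g$ with $g$ rational, and each such $g$ is a quotient of regular functions on $M$.
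As $\overline M$ is compact, there are finitely many nonzero regular functions $g_i$ such that $|s|\leq C(\sum_i|\dd\log g_i|)^p$ almost everywhere.
By Lemma \ref{Lem:Hess}(2), $|s|^{2/(3p)}$ is subharmonic.
It is therefore bounded, by \eqref{Eq:dlog} and (E2).
Theorem \ref{Thm:Liou} now applies to $\log(1+|s|^2)$ and shows that $|s|$ is constant.
Bochner's formula $\Delta|s|^2=2|\nabla s|^2$ gives $\nabla s=0$.
A logarithmic tensor of degree $0$ is a regular function on $\overline M$, hence constant.
\end{proof}

\begin{remark}\label{Rem:Unique}
If the holonomy is $\Sp(m)$ in Theorem \ref{Thm:Boch}, then $\Omega$ is the only logarithmic $2$-form up to scale.
In this sense, the uniqueness of the symplectic structure questioned in \cite{Fa} holds whenever such a metric exists.

Hitchin's metric \cite{Hi} on a smooth twisted character variety of a closed surface has exponential type.
Indeed, the $L^2$ norm of the Higgs field is a Lipschitz function on the moduli space.
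By the Eells-Sampson inequality, its square bounds the energy density of the equivariant harmonic map, up to a constant.
So the translation length of any fixed loop is $O(1+r)$, and the trace functions, which generate the coordinate ring, grow at most exponentially.
\end{remark}

\subsection{Fixed points}

\begin{proposition}\label{Prop:Fix}
Under the assumptions of Theorem \ref{Thm:Cycle}, the variety $\Mcal_{\qfat}$ has a connected component on which $\Acal_a$ is nontrivial and has a fixed point.
\end{proposition}

\begin{proof}
We start with the additive case.
Let $\mu=\sum_{b\in\overline Q}\epsilon(b)X_bX_{b^\ast}$.
Take $\lambda\in\Q^I$ with $\lambda\cdot\nfat=0$ and $\lambda\cdot\beta\neq0$ for $0<\beta<\nfat$.
The variety $\mathcal N=\mu^{-1}(\lambda)/\!/\Gl_{\nfat}$ is smooth and connected \cite[Thm.~1.2]{CB}, and it does not depend on the orientation of $Q$.

To see that $\Acal_a$ is nontrivial on $\mathcal N$, orient $Q$ so that the cycle becomes an oriented cycle.
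A general representation of $Q$ of dimension $\nfat$ is indecomposable, as $\nfat$ is indivisible and in the fundamental region \cite{Kac}.
It therefore extends to a point of $\mu^{-1}(\lambda)$ \cite[Thm.~3.3]{CB}.
So the trace along the cycle is a nonzero function on $\mathcal N$, and it has weight $\pm1$.

By hyperk\"ahler rotation, $\mathcal N$ is diffeomorphic to the quotient $\mathcal N'$ of $\mu^{-1}(0)$ with stability parameter $\pm\lambda$, equivariantly for the unit circle of $\Acal_a$; see \cite{Nak,CBVdB}.
The map $\mathcal N'\to\mu^{-1}(0)/\!/\Gl_{\nfat}$ is projective with conical image.
Its fibre over the origin is thus a nonempty projective variety, which contains a fixed point.
So $\mathcal N$ has a fixed point.

Represent it by $x\in\mu^{-1}(\lambda)$.
There is a cocharacter $\rho$ of $G:=\Gl_{\nfat}/\CC^\times$ such that $x$ is fixed by the action $\mathcal T(t):=\rho(t)\Acal_a(t)$.
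As a $\mathcal T$-module, the tangent space of $\mathcal N$ at this point has the class
\begin{equation}\label{Eq:Char}
[\Rep]-2\,[\operatorname{Lie}G].
\end{equation}
This class contains a nonzero weight, because $\mathcal N$ is connected and the action is nontrivial.

We now pass to the multiplicative case.
The map $\mu_\varepsilon(X):=\varepsilon^{-1}\log\Phi(\sqrt\varepsilon X)$ is holomorphic in $(\varepsilon,X)$ near $(0,x)$.
It is equivariant and traceless, and $\mu_0=\mu$.
Since $x$ is simple, $\mu$ is a submersion at $x$ onto the traceless matrices, and so is its restriction to the $\mathcal T$-fixed subspaces.
By the implicit function theorem, for all $(\varepsilon,\lambda')$ near $(0,\lambda)$ with $\varepsilon\neq0$ and $\lambda'\cdot\nfat=0$, the fibre $\Phi^{-1}(e^{\varepsilon\lambda'})$ contains a $\mathcal T$-fixed point.
The set of $\qfat$ with this property is constructible and has nonempty interior, so it contains all generic $\qfat$.
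The corresponding point of $\Mcal_{\qfat}$ is fixed by $\Acal_a$, and its tangent space again has the class \eqref{Eq:Char}.
Hence the action is nontrivial near it.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:Cycle}}\label{ss:Proof}

Let $M$ be a component as in Proposition \ref{Prop:Fix}, and put $\theta=\dd\log f_a$.
By \eqref{Eq:Ham}, the holomorphic form $\theta$ vanishes somewhere on $M$, but not everywhere.
In each case we show that $|\theta|$ is constant, which is a contradiction.

In case (i), $\Omega_{\zbar}$ is logarithmic by Proposition \ref{Prop:Log}, so the logarithmic form $\theta$ is parallel by Theorem \ref{Thm:Boch}.

In case (ii), apply (E1) to the harmonic function $\log|f_a|$ to get $|\theta|\leq C\log^N(2+r)$.
Then $\log(1+|\theta|^2)$ is constant by Lemma \ref{Lem:Hess}(2) and Theorem \ref{Thm:Liou}.

In case (iii), the generator $\xi$ of the circle preserves the metric, $J_1$ and $\Omega_{\zbar}$, hence all the $J_\alpha$.
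So $|\xi|$ is constant by Lemma \ref{Lem:Hess}(3) and Theorem \ref{Thm:Liou}.
By \eqref{Eq:Ham}, $|\theta|$ is a constant multiple of $|\xi|$. \qed

\subsection{Application to the spin RS phase space}

Let $Q_d$ have a loop $x$ at a vertex of dimension $n$, and $d$ arrows $v_1,\dots,v_d$ to it from a vertex of dimension $1$.
Use the variant $P_x=X_xX_{x^\ast}$ for the loop, and take a parameter $q$ with $q^k\neq1$ for $1\leq k\leq n$.
The resulting variety is the spin RS phase space $\mathcal C^\times_{n,d,q}$, which is smooth, affine and nonempty, of dimension $2nd$ \cite{CF}, \cite[\S5]{Fa}.

\begin{corollary}\label{Cor:RS}
Let $n\geq1$ and $d\geq2$.
For every $\zbar$, there is no complete hyperk\"ahler metric on $(\mathcal C^\times_{n,d,q},\Omega_{\zbar})$ satisfying {\rm(i)}, {\rm(ii)} or {\rm(iii)} with $a=v_1$.
\end{corollary}

\begin{proof}
The locus $X_{v_1}=X_{v_1^\ast}=0$ is a copy of $\mathcal C^\times_{n,d-1,q}$, so it is nonempty.
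It is fixed by $\Acal_{v_1}$, with normal weights $\pm1$.
The argument of \S\ref{ss:Proof} applies to any component that meets it.
\end{proof}

\section{The two-dimensional varieties}\label{S:Surf}

\subsection{Complete hyperk\"ahler four-manifolds}

We rely on the following combination of known results.

\begin{theorem}[\cite{Oz,SZ,CC3,CV,CJL}]\label{Thm:Class}
Let $M$ be a connected, noncompact, nonflat, complete hyperk\"ahler four-manifold with $b_2(M)<\infty$.
If the intersection form on $H_2(M;\Q)$ is degenerate, then $M$ is diffeomorphic to $S\setminus D$, where $S$ is a rational elliptic surface and $D$ is a fibre.
\end{theorem}

Indeed, by \cite[Cor.~C]{Oz} the end of $M$ has one of the types ALE, ALF, ALG, ALG$^\ast$, ALH, ALH$^\ast$ of \cite[Thm.~1.2]{SZ}.
Nonflat ALE and ALF spaces are classified, and their intersection forms are negative definite \cite{Kr,Min,CC2}.
The compactification is given by \cite{CC3} for ALG and ALH, by \cite{CV} for ALG$^\ast$, and by \cite{CJL} for ALH$^\ast$.
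As for flat manifolds, recall that a complete flat four-manifold is $\mathbb R^4$ or has Euler characteristic zero.

For a connected divisor $D$ with $l$ components in a smooth projective rational surface $Y$, duality gives an exact sequence
\begin{equation}\label{Eq:Seq}
0\to H^1(D)\to H_2(Y\setminus D)\to H_2(Y)\to\Z^l\to H_1(Y\setminus D)\to0 ,
\end{equation}
where the map to $\Z^l$ is the intersection with the components.
Its kernel is denoted $D^\perp$.
The subgroup $H^1(D)$ lies in the radical of the intersection form.

\begin{lemma}\label{Lem:RES}
Let $D$ be a fibre of a rational elliptic surface $S$.
Then $b_1(S\setminus D)=0$.
If the radical of $H_2(S\setminus D)$ has rank $1$ and the quotient lattice has rank at least $5$, then the discriminant of the quotient is at most $3$ in absolute value.
\end{lemma}

\begin{proof}
The components of $D$ are linearly independent in $H_2(S;\Q)$, so $b_1=0$ by \eqref{Eq:Seq}.
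The radical of $D^\perp$ is spanned by the fibre class $F$, so that of $H_2(S\setminus D)$ has rank $1+b_1(D)$.
The quotient is the orthogonal complement, in $F^\perp/\Z F\cong E_8$, of a root lattice of rank $l-1$.
Under the hypotheses, $b_1(D)=0$ and $l\leq4$.
So $D$ has Kodaira type $II$, $III$ or $IV$, and the quotient is $E_8$, $E_7$ or $E_6$.
\end{proof}

The surfaces below are classical; for $\qfat=1$ their equations appear in \cite{Sh}, and their relation with Kodaira fibres is studied in \cite{Le}.
We compute what we need directly.

\subsection{Type $\widetilde A$}

Let $Q$ be a cycle with $k\geq1$ arrows, and write $x_i,y_i$ for the scalars attached to the $i$-th arrow and its opposite.
The relations say that $1+x_iy_i=c_it$ for some $t\in\CC^\times$, where the constants $c_i=q_1\cdots q_i$ are distinct.
With $U=\prod x_i$ and $W=\prod y_i$,
\[
\Mcal_{\qfat}=\Big\{(U,W,t)\in\CC^2\times\CC^\times\ \Big|\ UW=\prod_{i=1}^k(c_it-1)\Big\}.
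\]
The Euler characteristic is $k$, and $b_1\geq1$ because of the form $\dd t/t$.
So no complete metric is flat.
For small $\varepsilon$, the torus $\{|t|=\varepsilon,\,|U|=1\}$ has a nonzero period for the closed regular form $\dd U\wedge\dd t/(Ut)$.
It leaves every compact set as $\varepsilon\to0$, so its class is a nonzero element of the radical.
By Theorem \ref{Thm:Class} and Lemma \ref{Lem:RES}, a complete hyperk\"ahler metric would force $b_1=0$.
Hence none exists.

\subsection{Type $\widetilde D_n$ with $n\geq5$}

Put $k=n-4$.
The quiver is a chain of $k$ arrows joining vertices of dimension $2$, with two leaves of dimension $1$ at each end.
Each leaf amounts to a semisimple matrix with prescribed distinct eigenvalues, which we rescale to $A_i\in\Sl_2$ with eigenvalues $a_i^{\pm1}$.
The relations become
\[
X_jY_j=\lambda_jN_{j-1}-1,\quad Y_jX_j=\lambda_jN_j-1\quad(1\leq j\leq k),\qquad N_0=A_1A_2,\quad N_k=(A_3A_4)^{-1},
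\]
where the $a_i$ and $\lambda_j$ are generic.
All the $N_j$ have determinant $1$ and the same trace $\tau$.
With $\tau_j=\lambda_j+\lambda_j^{-1}$, we have $\det X_j\det Y_j=\lambda_j(\tau_j-\tau)$.

On the open subset $M_0$ where all $X_j$ are invertible, we may take $X_j=1$.
So $M_0$ is the quotient of $\{A_1A_2A_3A_4=1\}$, which is the Fricke cubic
\[
x_1x_2\tau+x_1^2+x_2^2+\tau^2+(\text{terms of degree}\leq1)=0,
\]
see e.g.\ \cite{Ob}.
Its projective closure $Y_0$ is a smooth cubic surface with a triangle $L_1+L_2+L_3$ at infinity.
The function $\tau$ extends to a conic bundle on $Y_0$, and one side, say $L_3$, is a bisection branched over $\tau=\pm2$.

\begin{lemma}\label{Lem:Blow}
The surface $\Mcal_{\qfat}$ is biholomorphic to $Y\setminus D$, where $Y$ is the blowup of $Y_0$ at $k$ distinct points of $L_3\setminus(L_1\cup L_2)$ and $D$ is the strict transform of the triangle.
\end{lemma}

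\begin{proof}
The complement of $M_0$ lies over the values $\tau_j$.
Work over a small disc $\mathbb D$ around $\tau_j$, and write $\tau=t+t^{-1}$ with $t$ near $\lambda_j^{-1}$.
We may take $X_i=1$ for $i\neq j$, and $N_{j-1}=N_j=\diag(t,t^{-1})$.
Then $X_j=\diag(x,x')$ and $Y_j=\diag(y,y')$, with $xy=\lambda_jt-1$ and $x'y'=\lambda_jt^{-1}-1\neq0$.

The traces of $A_1$ and $A_2$ determine the diagonal entries of $A_1$ as functions of $t$, hence also the product of its off-diagonal entries.
This product vanishes only if $t=a_1^{\pm1}a_2^{\pm1}$, which does not happen over $\mathbb D$.
The same holds for $A_3$.
We use the remaining three-dimensional torus to set $(A_1)_{12}=(A_3)_{12}=x'=1$.
The part of $\Mcal_{\qfat}$ over $\mathbb D$ is then $\{xy=\lambda_jt-1\}$, and $M_0$ is given there by $x\neq0$.

So over $\mathbb D$ we have $M_0=\mathbb D\times\CC^\times$ and $Y_0=\mathbb D\times\PP^1$, with $L_3=\{x=0,\infty\}$.
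The surface $\{xy=\lambda_jt-1\}$ is obtained by blowing up the point $(t,x)=(\lambda_j^{-1},0)$ and removing the strict transform of $L_3$.
\end{proof}

The intersection matrix of the components of $D$ is
\[
\begin{pmatrix}-1&1&1\\1&-1&1\\1&1&-1-k\end{pmatrix},
\]
of determinant $4$.
Each $L_i$ meets a line of $Y_0$ that is disjoint from the other two sides.
So the map $H_2(Y)\to\Z^3$ in \eqref{Eq:Seq} is onto, and the components of $D$ span a primitive sublattice of the unimodular lattice $H_2(Y)$.
It follows that $D^\perp$ has rank $(7+k)-3=n$ and discriminant $\pm4$.

Since $H^1(D)=\Z$, the radical of $H_2(\Mcal_{\qfat})$ has rank $1$, with quotient $D^\perp$.
The Euler characteristic is $n+2$, which excludes flat metrics.
As $n\geq5$, Theorem \ref{Thm:Class} and Lemma \ref{Lem:RES} exclude all other complete hyperk\"ahler metrics.
Note that the invariants used here do not depend on the orientation.

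\subsection{Conclusion}

The quivers $\widetilde D_4,\widetilde E_6,\widetilde E_7,\widetilde E_8$ are star-shaped, so their generic varieties carry complete hyperk\"ahler metrics \cite[\S1.1]{Bo15}, \cite{BB}.
Together with the two previous subsections, this proves Theorem \ref{Thm:Surf}.

\begin{corollary}\label{Cor:Star}
Let $Q$ be connected, without loops or multiple edges.
The generic varieties $\Mcal_{\qfat}$ admit complete hyperk\"ahler metrics for all indivisible $\nfat$ if and only if $Q$ is star-shaped.
\end{corollary}

\begin{proof}
Sufficiency is in \cite{Bo15}.
If $Q$ is not star-shaped, it contains a cycle or it is a tree with two branch vertices.
So it has a full subquiver of type $\widetilde A$, or of type $\widetilde D_n$ with $n\geq5$.
Apply Theorem \ref{Thm:Surf} to the minimal imaginary root of this subquiver.
\end{proof}

\end{document}
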